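\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Rigidity of endocobordisms via doubling]{On homological rigidity of exact Lagrangian endocobordisms via doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dimitroglou Rizell and Golovko that an exact Lagrangian endocobordism of a fillable Legendrian submanifold $\Lambda\subset P\times\R$ has the Betti numbers of $\Lambda$, with their spin hypothesis when the characteristic is not two. The only input from the theory of pseudo-holomorphic curves is Floer's intersection inequality for \emph{closed} exact Lagrangians. We apply it to the doubles of the fillings of $\Lambda$, and find a single Hamiltonian diffeomorphism which produces the same intersection points for all of the doubles concerned. Neither wrapped Floer homology nor Legendrian contact homology is needed.
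\end{abstract}


\maketitle

\section{Introduction}

\subsection{Main Definitions}
Throughout, $(P,d\theta)$ is an exact symplectic manifold of dimension $2n$ which is convex in the following sense: there are a compatible almost complex structure $J$ and a proper smooth function $\psi\co P\to\R_{\ge0}$ such that, away from a compact set,
\begin{equation}\label{eq:convex}
-d(d\psi\circ J)(X,JX)>0\quad\text{for all tangent vectors } X\neq0.
\end{equation}
We give $P\times\R$ the contact form $\alpha:=dz+\theta$, and its symplectization $\R\times P\times\R$ the symplectic form $d(e^t\alpha)$. The letter $\Lambda$ always stands for a closed, connected Legendrian submanifold of $P\times\R$.

\begin{defn}
Consider an embedded Lagrangian submanifold of the symplectization on which $e^t\alpha$ is exact, on which the function $t$ is proper, and which agrees with $\R\times\Lambda$ for $t\gg0$. It is an \emph{exact Lagrangian filling} of $\Lambda$ if it is empty for $t\ll0$. It is an \emph{exact Lagrangian endocobordism} of $\Lambda$ if it agrees with $\R\times\Lambda$ for $t\ll0$ as well.
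\end{defn}

In topological arguments we cut off the cylindrical ends and work with compact manifolds. For an endocobordism $L$, the maps $i^\pm\co\Lambda\to L$ are the inclusions of the positive and the negative boundary.

Translating a filling $\Sigma$ far down in the $t$-direction and joining it to the negative end of $L$ gives the \emph{concatenation} $\Sigma*L$. This is again an exact filling: as $\Lambda$ is connected, the primitives of $e^t\alpha$ are constant on each end, and so they can be matched.

A \emph{Liouville domain} is a compact manifold $M$ with a $1$-form $\lambda$ such that $d\lambda$ is symplectic and the \emph{Liouville vector field} $Z$, given by $\iota_Zd\lambda=\lambda$, points strictly outwards along $\partial M$. Hamiltonians on $M$ will have compact support in $\Int M$.

Homology is taken with coefficients in a field $\F$. We write $b_j(X):=\dim H_j(X;\F)$ and $b(X):=\sum_jb_j(X)$. As usual, spin manifolds are orientable.

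\subsection{Results}
Homological rigidity of exact Lagrangian endocobordisms was discovered by Dimitroglou Rizell and Golovko \cite{DG}. Their proof rests on Seidel's isomorphism, see \cite{Ek}, \cite{DR}, \cite{Ri}. They establish a version of it using the Legendrian contact homology of a non-compact Legendrian, SFT compactness, an action filtration, and a comparison with Morse theory. A second proof, which covers Legendrians admitting an augmentation, was given by Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite[Theorem 1.6]{CDGG}. It requires the construction of a Floer theory for Lagrangian cobordisms.

Here we show that the theorem of \cite{DG} needs no Floer theory for non-compact Lagrangians. It follows by elementary constructions from the classical result below.

\subsubsection{Floer's inequality for closed exact Lagrangians}

\begin{thm}[Floer]\label{thm:floer}
Let $K$ be a closed exact Lagrangian submanifold in the interior of a Liouville domain, and let $\phi$ be a Hamiltonian diffeomorphism such that $\phi(K)$ is transverse to $K$. If $K$ is spin, or if $\operatorname{char}\F=2$, then
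\[ \#\bigl(K\cap\phi(K)\bigr)\ \ge\ b(K). \]
\end{thm}

The original version, over $\Z_2$, is in \cite{Fl}. We refer to \cite{Se} for the setting of exact manifolds with convex boundary, to \cite{Se}, \cite{HLL}, \cite{Za} for general coefficients, and to \cite[Section 1]{Au} for an exposition. No condition on the Maslov class is involved.

\subsubsection{Rigidity of endocobordisms}
The following is \cite[Theorem 1.6]{DG}, which we prove in Section~\ref{sec:fillable}.

\begin{thm}[Dimitroglou Rizell--Golovko]\label{thm:main}
Let $L$ be an exact Lagrangian endocobordism of $\Lambda\subset P\times\R$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\F$ is any field, $\Lambda$ has a spin exact Lagrangian filling, and $\Sigma*L$ is spin whenever $\Sigma$ is such a filling;
\item[(b)] $\operatorname{char}\F=2$ and $\Lambda$ has an exact Lagrangian filling.
\end{itemize}
Then, in every degree $j$,
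\begin{itemize}
\item[(1)] $\dim H_j(L;\F)=\dim H_j(\Lambda;\F)$, and
\item[(2)] $(i^-_*,i^+_*)\co H_j(\Lambda;\F)\to H_j(L;\F)\oplus H_j(L;\F)$ is injective.
\end{itemize}
\end{thm}

\subsubsection{A bound for the homology of fillings}
As in \cite{DG}, which follows an argument of Golovko \cite{Go}, the strategy is to show that otherwise the fillings $\Sigma*L*\dots*L$ would have unbounded homology. Observe that the projections of these fillings to $P\times\R$ all lie in one compact set, and that the value of the bound is irrelevant. It is therefore enough to prove the following, which we do in Section~\ref{sec:doubling}.

\begin{prop}\label{prop:bound}
For every compact set $Q\subset P\times\R$ containing $\Lambda$ there is a constant $c$ with the following property. If $\Sigma\subset\R\times Q$ is an exact Lagrangian filling of $\Lambda$, and if $\Sigma$ is spin or $\operatorname{char}\F=2$, then $b(\Sigma)\le c$.
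\end{prop}

To prove it, we wrap the $z$-axis onto a short arc in the boundary of a disk, so that the fillings lie over one half of the disk. We then join two copies of this picture by a handle, which closes up each filling to its double. A half-turn of the inner part of each disk displaces everything that depends on the filling.

\begin{remark}
The ingredients have all appeared before. The handle is a parametrized version of Weinstein's handle \cite{We}, and a special case of the one in Avdek's Liouville connected sum \cite{Av}. Handles have been used to close up fillings in constructions of examples, for instance by Casals and Gao \cite{CG} and by Husin \cite{Hu}. Displacement in the $z$-direction is also what makes the wrapped Floer complex of \cite[Section 4]{DG} acyclic. Our contribution is to combine these so as to reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:floer}.
\end{remark}

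\begin{remark}
Seidel's isomorphism gives more than Proposition~\ref{prop:bound}: for generic $\Lambda$ one may take $c$ to be the number of Reeb chords, see \cite{DG} and the refinement in \cite{DG2}. We recover neither this value of $c$ nor the extension to augmentations in \cite{CDGG}. On the other hand, our proof never mentions Reeb chords, so it needs no genericity assumption on $\Lambda$.
\end{remark}

\section{Endocobordisms of fillable Legendrians}\label{sec:fillable}

In this section we assume Proposition~\ref{prop:bound}. The argument is that of \cite[Section 2.1]{DG}, arranged so that one inequality gives both conclusions.

\subsection{Proof of Theorem~\ref{thm:main}}
Choose an exact filling $\Sigma_0$ of $\Lambda$, spin in case (a), and set $\Sigma_{k+1}:=\Sigma_k*L$. In case (a) every $\Sigma_k$ is spin, by induction. All $\Sigma_k$ lie in $\R\times Q$, where $Q$ is the union of the projections of $\Sigma_0$ and $L$ to $P\times\R$. By Proposition~\ref{prop:bound}, the sequence $b(\Sigma_k)$ is bounded.

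Let $r_j$ be the rank of $(i^-_*,i^+_*)$ in degree $j$. For $k\ge1$, consider the part
\[ H_j(\Lambda)\longrightarrow H_j(L)\oplus H_j(\Sigma_k)\longrightarrow H_j(\Sigma_{k+1}) \]
of the Mayer--Vietoris sequence. The boundary of $\Sigma_k$ is the positive boundary of the last copy of $L$ in $\Sigma_k$. Hence the first map factors through $(i^-_*,i^+_*)$ and has rank at most $r_j$. Exactness gives
\[ b_j(\Sigma_{k+1})\ \ge\ b_j(\Sigma_k)+b_j(L)-r_j. \]
Since $b_j(\Sigma_k)$ is bounded in $k$, we conclude that
\begin{equation}\label{eq:upper}
b_j(L)\ \le\ r_j\ \le\ b_j(\Lambda)\qquad\text{for all }j.
\end{equation}

The manifold $L$ is orientable over $\F$. This is automatic in case (b), and in case (a) it is a codimension zero submanifold of the spin manifold $\Sigma_1$. The exact sequence of the pair $(L,\partial L)$ and Poincar\'e--Lefschetz duality thus give
\[ 2b(\Lambda)=b(\partial L)\ \le\ b(L)+b(L,\partial L)=2b(L). \]
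So all the inequalities in \eqref{eq:upper} are equalities. The equality $b_j(L)=b_j(\Lambda)$ is (1), and the equality $r_j=b_j(\Lambda)$ is (2). \qed

\section{Doubles of exact Lagrangian fillings}\label{sec:doubling}

We now prove Proposition~\ref{prop:bound}. Fix a relatively compact open set $U\subset P$ and a number $a>0$ with $Q\subset U\times(-a,a)$. The constructions in Sections~\ref{sec:wrap} and~\ref{sec:handle} do not involve any filling.

\subsection{Wrapping the $z$-axis}\label{sec:wrap}
Choose a Liouville domain $(V,\theta')$ with $\overline U\subset\Int V$ and $\theta'=\theta$ on $U$. When $P$ is a Liouville manifold, a large subdomain will do. The general case is Lemma~\ref{lem:liouville}.

Let $\Phi^t$, $t\le0$, be the flow of the Liouville vector field $Z_V$ of $V$. Put $V_0:=\Phi^{-\epsilon}(V)$, with $\epsilon>0$ so small that $U\subset V_0$. Then $V_0$ is a compact subset of $\Int V$ which contains $\Phi^t(U)$ for all $t\le0$.

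Let $D\subset\C$ be the closed unit disk, with coordinate $w=re^{i\varphi}$, and set
\[ W:=V\times D,\qquad \lambda_W:=\theta'+ar^2d\varphi. \]
The Liouville vector field $Z_V+\frac r2\partial_r$ points outwards along both faces of $W$. Define
\[ E\co(-\infty,0]\times U\times(-a,a)\to W,\qquad E(t,p,z):=\bigl(\Phi^t(p),\,e^{t/2+iz/a}\bigr). \]
This is an embedding, since $t$ and $z$ are recovered smoothly from the second component, and then $p$ from the first. It satisfies
\[ E^*\lambda_W=e^t\theta+e^tdz=e^t\alpha. \]
Since $|z/a|<1<\pi/2$, we also have
\begin{equation}\label{eq:half}
\operatorname{im}E\ \subset\ V_0\times\{\operatorname{Re}w>0\}.
\end{equation}
By means of $E|_{t=0}$ we regard $U\times(-a,a)$ as an open subset of the face $V\times\partial D$. It contains $\Lambda$, and $\lambda_W$ restricts to $\alpha$ on it.

\subsection{Joining two copies by a handle}\label{sec:handle}
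Let $\lambda_\Lambda$ be the tautological form on $T^*\Lambda$. Fix a metric on $\Lambda$ and put
\[ N:=\{(\xi,y)\in T^*\Lambda\times\R:\ |\xi|^2+y^2\le\delta\}. \]
The Legendrian neighborhood theorem (\cite[Proposition 4.2]{We}, see also \cite{Ge}) says that, for small $\delta>0$, there is an embedding $g$ of a neighborhood of $N$ into $U\times(-a,a)$ which is the identity on $\Lambda=\{\xi=0,\ y=0\}$ and satisfies $g^*\alpha=\lambda_\Lambda+dy$.

With $x$ the coordinate on $[-1,1]$, the handle is
\[ H:=N\times[-1,1],\qquad\lambda_H:=\lambda_\Lambda+x\,dy+2y\,dx. \]
Its symplectic form is $d\lambda_\Lambda+dy\wedge dx$, and its Liouville vector field is
\[ \xi\partial_\xi+2y\partial_y-x\partial_x, \]
where $\xi\partial_\xi$ is the fiberwise radial vector field. This points outwards along $\partial N\times[-1,1]$. It points inwards along the faces $N\times\{\pm1\}$, on which $\lambda_H$ restricts to $\lambda_\Lambda\pm dy$.

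Take two copies $W_\pm$ of $W$, and form
\[ M:=W_-\cup H\cup W_+ \]
by identifying $(\xi,y,\pm1)\in H$ with $g(\xi,\pm y)\in\partial W_\pm$. Along each gluing hypersurface the two forms restrict to the same contact form $\alpha$, and the Liouville vector field leaves $W_\pm$ and enters $H$. If we use the flow time $s$ as the transverse coordinate, both forms become $e^s\alpha$. They therefore fit together to a smooth form $\lambda$ on $M$, whose Liouville vector field $Z$ points outwards along all remaining faces.

It remains to round the corners, which are $\partial N\times\{\pm1\}$ and the two copies of $\partial V\times\partial D$. Near them, $M$ is given by $\min(f_1,f_2)\le0$ and by $\max(f_1,f_2)\le0$, respectively, where $df_1(Z),df_2(Z)>0$. The standard smoothings of $\min(f_1,f_2)$ and $\max(f_1,f_2)$ have differentials which are convex combinations of $df_1$ and $df_2$, so $Z$ still points outwards after rounding. Thus $(M,\lambda)$ is a Liouville domain. We round so close to the corners that the compact set
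\[ B:=\text{the union of the two copies of }V_0\times\{|w|\le\tfrac12\} \]
is unaffected and lies in $\Int M$.

\subsection{The double of a filling}
Let $\Sigma\subset\R\times Q$ be an exact Lagrangian filling of $\Lambda$. Translation in $t$ preserves $\R\times Q$ and multiplies $e^t\alpha$ by a constant. We may therefore assume that $\Sigma$ agrees with $\R\times\Lambda$ on $\{t\ge-2\}$.

Define $K_\Sigma\subset\Int M$ to be the union of the two copies of $E(\Sigma\cap\{t\le0\})$ in $W_\pm$ and of the core $\Lambda\times[-1,1]=\{\xi=0,\ y=0\}$ of the handle.

\begin{lem}\label{lem:double}
The set $K_\Sigma$ is a closed exact Lagrangian submanifold of $M$. Moreover,
\begin{itemize}
\item[(i)] $b(\Sigma)\le b(K_\Sigma)$, and $K_\Sigma$ is spin if $\Sigma$ is;
\item[(ii)] $\operatorname{Re}w>0$ on $K_\Sigma\cap B$;
\item[(iii)] the set $C:=K_\Sigma\setminus B$ does not depend on $\Sigma$.
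\end{itemize}
\end{lem}

\begin{proof}
Near each gluing hypersurface, $K_\Sigma$ is the union of the flow lines of $Z$ through $\Lambda$, so it is smooth. The form $\lambda$ vanishes on the core and on the two cylindrical ends. A primitive of $e^t\alpha|_\Sigma$, used on both copies of $\Sigma$, thus extends by a constant over the core to a primitive of $\lambda|_{K_\Sigma}$.

As a manifold, $K_\Sigma$ is the double of the compact manifold $\Sigma$. Folding it onto one half is a retraction, which gives the inequality in (i). The double is also the boundary of $\Sigma\times[0,1]$ with its corners rounded, and the boundary of a spin manifold is spin.

Property (ii) follows from \eqref{eq:half}. By \eqref{eq:half} again, $E(t,p,z)$ lies outside of $B$ exactly when $e^{t/2}>1/2$. This implies $t>-2$, where $\Sigma$ agrees with $\R\times\Lambda$, and (iii) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bound}}
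Choose a Hamiltonian on $M$ which equals $\pi ar^2$ near $B$, and let $\sigma$ be its time-one map. Near $B$ the symplectic form is $d\theta'+d(ar^2)\wedge d\varphi$, so the flow rotates $w$ with angular speed $\pi$. Hence $\sigma(B)=B$, and $\sigma(p,w)=(p,-w)$ on $B$.

We may assume that $\Lambda$ has an exact filling in $\R\times Q$. Fix one, and let $K$ be its double. By Lemma~\ref{lem:double}(ii), the compact set $K\cap\sigma(K)$ is disjoint from $B$. Pick finitely many functions with compact support in $\Int M\setminus B$ whose Hamiltonian vector fields span $TM$ along this set. By Sard's theorem, the time-one map $\tau$ of a generic small linear combination of them makes $\tau(\sigma(K))$ transverse to $K$.

Put $\phi:=\tau\circ\sigma$. This Hamiltonian diffeomorphism still preserves $B$, and acts on it by $w\mapsto-w$. Since $C$ is an open subset of $K$, the submanifolds $C$ and $\phi(C)$ meet transversely, in a finite number $c$ of points.

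Now let $\Sigma$ be any filling as in the proposition. Inside $B$, the Lagrangians $K_\Sigma$ and $\phi(K_\Sigma)$ are disjoint, because $\operatorname{Re}w$ is positive on the first and negative on the second. In the open set $M\setminus B$ they are equal to $C$ and $\phi(C)$, by Lemma~\ref{lem:double}(iii). So they meet transversely in exactly $c$ points. Lemma~\ref{lem:double}(i) and Theorem~\ref{thm:floer} give
\[ b(\Sigma)\ \le\ b(K_\Sigma)\ \le\ \#\bigl(K_\Sigma\cap\phi(K_\Sigma)\bigr)=c, \]
as required. \qed

\appendix

\section{$J$-convexity gives Liouville domains}

Condition \eqref{eq:convex} says nothing about the Liouville vector field of $\theta$. To cover every $P$ allowed in \cite{DG}, we modify $\theta$ far away by a standard manipulation of $J$-convex functions, in the spirit of \cite{EG}.

\begin{lem}\label{lem:liouville}
For every compact set $A\subset P$ there are a compact domain $V\subset P$ with $A\subset\Int V$ and a $1$-form $\theta'$, equal to $\theta$ near $A$, such that $(V,\theta')$ is a Liouville domain.
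\end{lem}

\begin{proof}
Choose $u$ such that $A\subset\{\psi<u\}$ and \eqref{eq:convex} holds on $\{\psi\ge u\}$. Let $v>u$ be a regular value of $\psi$, and put $V:=\{\psi\le v\}$. Let $\rho\co\R\to[0,1]$ be smooth and non-decreasing, equal to $0$ on $(-\infty,u]$ and to $1$ near $v$. Set
\[ \beta:=-d\psi\circ J,\qquad \theta_m:=\theta+m\rho(\psi)\beta\quad(m>0). \]
Then $\theta_m=\theta$ near $A$. The form $d\theta_m$ is symplectic, because for $X\ne0$
\begin{align*}
d\theta_m(X,JX)={}&d\theta(X,JX)+m\rho(\psi)\,d\beta(X,JX)\\
&+m\rho'(\psi)\bigl(d\psi(X)^2+d\psi(JX)^2\bigr)>0.
\end{align*}
Near $\partial V$ the form $d\beta$ is symplectic by \eqref{eq:convex}, and $\theta_m$ has the same Liouville vector field as $\theta_m/m=\beta+\theta/m$. As $m\to\infty$, this vector field converges uniformly along $\partial V$ to the Liouville vector field $Y$ of $\beta$. There $\beta\ne0$, so $Y\neq0$ and
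\[ d\psi(Y)=\beta(JY)=d\beta(Y,JY)>0. \]
We can thus take $\theta':=\theta_m$ for any sufficiently large $m$.
\end{proof}

\end{document}
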